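\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\op}{\mathrm{op}}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\bT}{\mathbb T}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Highest weight covers of cores and of cellular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional graded algebra with a triangular decomposition. Bellamy and Thiel constructed a highest weight cover of its degree zero part, the \emph{core}, when $A$ is graded symmetric, ambidextrous and well-generated. We construct a canonical cover, compatible with the standard modules, for every graded Frobenius $A$. This follows from a general theorem: every standardly based algebra is an idempotent truncation of a canonical quasi-hereditary algebra with the same poset, which is cellular if the given algebra is cellular and is a cover if the given algebra is self-injective. In particular, every cellular algebra is the endomorphism algebra of a self-dual tilting object. We also determine exactly how faithful the functor of Bellamy and Thiel is.
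\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns finite-dimensional $\mathbb Z$-graded algebras $A$ over a field $K$ with a \emph{triangular decomposition}
\[
A\simeq A^-\otimes T\otimes A^+ ,
\]
where $T$ is semisimple. Restricted enveloping algebras, small quantum groups, hyperalgebras of Frobenius kernels and restricted rational Cherednik algebras are of this form. Bellamy and Thiel showed in \cite{BT1} that the category $\G(A)$ of graded modules is a highest weight category. In \cite{BT2} they studied the \emph{core} $A_0$ and, more generally, the matrix algebras
\[
E_\ell=(A_{i-j})_{0\le i,j\le \ell}\qquad(\ell\ge0),
\]
denoted there by $B_\ell^{\op}$. Thus $E_0=A_0$.

Let $N^\pm$ be the largest absolute value of a degree occurring in $A^\pm$, and put $d=\ell+N^+$. The subquotient $\G_{[d]}(A)$ of $\G(A)$ with highest weights in degrees $0,\dots,d$ comes with the functor
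\[
F_d\colon \G_{[d]}(A)\to\M(E_\ell),\qquad M\mapsto M_0\oplus\dots\oplus M_\ell .
\]
The main theorem of \cite{BT2} says that $F_d$ is a highest weight cover if $A$ is graded symmetric, \emph{ambidextrous} (the factors $A^-$ and $A^+$ can be interchanged) and \emph{well-generated} ($A^\pm$ is generated in degree $\pm1$). We remove the last two hypotheses and weaken the first.

\subsection{Highest weight covers}
Every algebra has some highest weight cover \cite{DR1}. What matters here is that the standard modules of the cover map to those coming from $A$. Let $\Lambda_\ell$ be the poset of weights $\lambda$ for which $F_d\Delta(\lambda)$ and $F_d\nabla(\lambda)$ are both non-zero.

\begin{thm}\label{thm:main}
Assume that $A$ is self-injective and $N^+=N^-$; equivalently, that $A$ is graded Frobenius. For every $\ell\ge0$ the algebra $E_\ell$ has a canonical $(-1)$-faithful highest weight cover
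\[
\M(R_\ell)\to\M(E_\ell)
\]
with poset $\Lambda_\ell$, which sends standard and costandard modules to the $F_d\Delta(\lambda)$ and the $F_d\nabla(\lambda)$. If $A$ has a transposition (\S\ref{sec:tri}), then $R_\ell$ is cellular.
\end{thm}

The condition $N^+=N^-$ cannot be dropped, and ``$(-1)$-faithful'' cannot be improved; see Example~\ref{ex:sharp}. A new category is really needed. The hyperalgebras $\operatorname{Dist}(G_r)$ are listed in \cite{BT2} as well-generated, but for $G=SL_2$ and $r\ge2$ they are not, and $F_d$ is not a cover of their cores (Example~\ref{ex:hyper}). Theorem~\ref{thm:main} applies to them. For large $\ell$ our cover is $\G_{[d]}(A)$.

\subsection{Cellularity}
We deduce Theorem~\ref{thm:main} from a result that does not involve a grading.

\begin{thm}\label{thm:general}
Let $E$ be a finite-dimensional algebra with a standard datum over a poset $\Lambda$. There is a canonical quasi-hereditary algebra $R$ with poset $\Lambda$, and an idempotent $e\in R$, with the following properties.
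\begin{enumerate}
\item $eRe=E$. The functor $M\mapsto eM$ is $(-1)$-faithful and sends standard modules to cell modules. The same holds for right modules.
\item If the datum is cellular, then $R$ is cellular, with an anti-involution extending that of $E$.
\item If $E$ is self-injective, then $\M(R)\to\M(E)$ is a highest weight cover.
\end{enumerate}
\end{thm}

Extending work of Andersen, Stroppel and Tubbenhauer, Bellamy and Thiel proved in \cite{BT3} that tilting objects in highest weight categories with duality have cellular endomorphism algebras. They asked whether all cellular algebras arise in this way. Corollary~\ref{cor:tilting} shows that they do, over any field. Kleshchev and Muth \cite[Remark 4.6]{KM} asked whether a cellular algebra is an idempotent truncation of a based quasi-hereditary algebra. Theorem~\ref{thm:general} answers this over a field at the level of cell ideals and cell modules. We do not address their finer requirement that a prescribed basis and subalgebra be truncations as well.

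\subsection{Faithfulness}
It is observed in \cite{BT2} that $F_d$ need not be $0$-faithful. In Section~\ref{sec:faithful} we define integers $g_i(A)$ from the $A^-$-homology of the simple modules, and prove:

\begin{thm}\label{thm:faithful}
Let $A$ be graded Frobenius and $k\ge-1$. Then $F_d$ is $k$-faithful if and only if $g_i(A)\le \ell+1$ for all $0\le i\le k+2$.
\end{thm}

It follows that $F_d$ itself is a cover as soon as $A^\pm$ are generated in degrees of absolute value at most $\ell+1$. For Hopf algebras with a transposition this condition is also necessary. Moreover, $F_d$ is $k$-faithful whenever $\ell+1\ge(k+2)N^+$.

\subsection*{Earlier work}
Covers that realize the cell modules were known when these modules form a standard system, by Dlab--Ringel standardization \cite{DR2}; see \cite{CZ} for many examples. They were also known for certain commutative self-injective algebras \cite{DHM}, and under a bound on a relative codominant dimension \cite{Cr}. Theorem~\ref{thm:general} has no such homological hypothesis. Our construction adds one heredity ideal at a time, as in \cite{PS}, and takes place in the category of pairings that goes back to Isbell \cite{Is}. Proposition~\ref{prop:cover} and Corollary~\ref{cor:range}(b) are instances of the link between faithfulness and dominant dimension found by Fang--Koenig \cite{FK} and extended by Cruz--Erdmann \cite{CE}. We give direct proofs.

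\subsection*{Outline}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:envelope} contains the proof of Theorem~\ref{thm:general}, and Section~\ref{sec:core} applies it to the core. In Section~\ref{sec:faithful} we prove Theorem~\ref{thm:faithful}, compare the two covers and give examples.

\section{Notation}\label{sec:notation}

Algebras and modules are finite-dimensional over $K$, except for the algebra $\hat A$ in \S\ref{sec:datum}. We write $\otimes$ for $\otimes_K$, $(-)^\vee$ for the linear dual, and $\M(E)$ for the category of left $E$-modules. A \emph{coideal} of a poset is an upward closed subset.

\subsection{Triangular decompositions}\label{sec:tri}
Following \cite{BT1}, the graded subalgebras $A^-,T,A^+$ lie in degrees $\le0$, $0$, $\ge0$ respectively, $A_0^\pm=K$, multiplication $A^-\otimes T\otimes A^+\to A$ is bijective, and $B^\pm:=A^\pm T=TA^\pm$. We always assume that $T$ is split semisimple. Shifts are given by $M[j]_i=M_{i-j}$, and $\Supp M=\{i\mid M_i\ne0\}$. The algebra $A^\op$ has the reversed grading and the decomposition $((A^+)^\op,T^\op,(A^-)^\op)$.

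A \emph{weight} is a simple graded $T$-module $\lambda$. We put $\lambda<\mu$ if $\deg\lambda<\deg\mu$, and
\[
\Delta(\lambda)=A\otimes_{B^+}\lambda,\qquad \Delta'(\lambda)=\lambda^\vee\otimes_{B^-}A,\qquad \nabla(\lambda)=\Delta'(\lambda)^\vee .
\]
The simple module $L(\lambda)$ is the head of $\Delta(\lambda)$ and the socle of $\nabla(\lambda)$. All three have top degree $\deg\lambda$. Let $\G_{\le d}$ and $\G_{<0}$ consist of the graded modules supported in degrees $\le d$ and $<0$, and let $\G_{[d]}(A)=\G_{\le d}/\G_{<0}$. By \cite[\S4]{BT1} and \cite[\S\S5.2--5.3]{BT2}, the categories $\G(A)$, $\G_{\le d}$ and $\G_{[d]}(A)$ are highest weight categories with standard objects $\Delta(\lambda)$. The projective cover $Q_d(\lambda)$ of $L(\lambda)$ in $\G_{\le d}$ is the quotient of its projective cover $P(\lambda)$ in $\G(A)$ by a submodule filtered by $\Delta(\nu)$'s with $\deg\nu>d$.

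We call $A$ \emph{graded Frobenius} if $A\simeq A^\vee$ as graded left modules, where $(A^\vee)_i=(A_{-i})^\vee$. A \emph{transposition} of $A$ is an anti-involution that exchanges $A^+_i$ with $A^-_{-i}$ and acts on $T\simeq\prod\operatorname{Mat}_n(K)$ by transposing matrices.

\subsection{Standard data}
A \emph{standard datum} on an algebra $E$ \cite{DuRui} consists of a finite poset $\Lambda$, non-zero left and right \emph{cell modules} $W(\lambda)$ and $W'(\lambda)$, and a linear bijection
\[
b\colon\bigoplus_{\lambda\in\Lambda}W(\lambda)\otimes W'(\lambda)\to E .
\]
For every coideal $\Omega$, the image $E^\Omega$ of the summands indexed by $\Omega$ must be an ideal, and $b$ must induce bimodule isomorphisms $W(\lambda)\otimes W'(\lambda)\simeq E^{\ge\lambda}/E^{>\lambda}$. Here $E^{\ge\lambda}=E^{\{\nu\mid\nu\ge\lambda\}}$, and so on. (Our order is opposite to that of \cite[\S4.1]{BT2}.) The datum is \emph{cellular} \cite{GL} if there are an anti-involution $*$ of $E$ and linear bijections $*\colon W(\lambda)\to W'(\lambda)$ with $b(v\otimes w^*)^*=b(w\otimes v^*)$.

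\subsection{Covers}\label{sec:covers}
Quasi-hereditary algebras $R$ are always split. We write $\Delta_R(\lambda)$ and $\Delta'_R(\lambda)$ for the left and right standard modules, so the costandard modules are the $\Delta_R'(\lambda)^\vee$. We use the following facts from \cite{Ri}.
\begin{itemize}
\item A module $M$ has a standard filtration if and only if $\Tor_1^R(\Delta'_R(\lambda),M)=0$ for all $\lambda$. The space $\Delta'_R(\lambda)\otimes_R\Delta_R(\mu)$ is $K$ for $\lambda=\mu$ and zero otherwise.
\item Let $\bT=\bigoplus_\lambda\bT(\lambda)$ be the sum of the indecomposable tilting modules. Then $R'=\End_R(\bT)$ is quasi-hereditary, $\bT$ is a tilting $R'$-module, and $\End_{R'}(\bT)=R$.
\end{itemize}

Let $e\in R$ be an idempotent. The functor $F\colon M\mapsto eM$ is a \emph{highest weight cover} of $eRe$ if it is fully faithful on projectives. It is \emph{$k$-faithful}, for $k\ge0$, if it is bijective on $\Ext^i$ between standardly filtered modules for $0\le i\le k$ \cite{Ro}. It is \emph{$(-1)$-faithful} if it is faithful on such modules. Call a module \emph{torsion-free} if it has no non-zero submodule killed by $e$. Then $F$ is $(-1)$-faithful exactly when all $\Delta_R(\lambda)$ are torsion-free.

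\section{The envelope of a standard datum}\label{sec:envelope}

\begin{quote}
\emph{In this section $E$ is any algebra with a standard datum.}
\end{quote}

\subsection{Envelopes: statements}
Given an algebra $R$ with a decomposition $1=e+\sum_{\lambda\in\Lambda}e_\lambda$ into orthogonal idempotents, put
\[
R^\Omega=\sum_{\lambda\in\Omega}Re_\lambda R,\qquad
\Delta_R(\lambda)=Re_\lambda/R^{>\lambda}e_\lambda,\qquad
\Delta'_R(\lambda)=e_\lambda R/e_\lambda R^{>\lambda}.
\]

\begin{defn}
Such an algebra is an \emph{envelope} of $E$ if the following hold.
\begin{itemize}
\item[(E1)] $R^\Lambda=R$ and $\dim e_\lambda\Delta_R(\lambda)=1$. If $\lambda$ is minimal in a coideal $\Omega$, multiplication induces a bijection $\Delta_R(\lambda)\otimes\Delta'_R(\lambda)\to R^\Omega/R^{\Omega\setminus\{\lambda\}}$.
\item[(E2)] We have $eRe=E$, $eR^\Omega e=E^\Omega$, $e\Delta_R(\lambda)=W(\lambda)$ and $\Delta'_R(\lambda)e=W'(\lambda)$. The multiplication $W(\lambda)\otimes W'(\lambda)\to E^{\ge\lambda}/E^{>\lambda}$ is the map induced by $b$.
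\item[(E3)] For $\lambda<\mu$, multiplication identifies $e_\lambda\Delta_R(\mu)$ with the space of $E$-linear maps $eRe_\lambda\to W(\mu)$ that vanish on $eR^{\not<\mu}e_\lambda$. Likewise, it identifies $\Delta'_R(\mu)e_\lambda$ with the space of $E$-linear maps $e_\lambda Re\to W'(\mu)$ that vanish on $e_\lambda R^{\not<\mu}e$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:envelope}
An envelope of $E$ exists. It is unique up to an isomorphism that preserves the idempotents and is the identity on $E$.
\end{thm}

This is the sense in which our covers are canonical. Part (a) of Theorem~\ref{thm:general} follows from Theorem~\ref{thm:envelope} and the next lemma.

\begin{lem}\label{lem:tf}
An envelope $R$ is quasi-hereditary with poset $\Lambda$. Its standard modules are $\Delta_R(\mu)$ and $\Delta'_R(\mu)$, and these are torsion-free.
\end{lem}

\begin{proof}
Condition (E1) for $\Omega=\{\nu\mid\nu\not<\mu\}$ shows that $R^{\not\le\mu}$ annihilates $\Delta_R(\mu)$ and $\Delta'_R(\mu)$. Also by (E1), the module $R^{>\mu}e_\mu$ is filtered by $\Delta_R(\nu)$'s with $\nu>\mu$, and $\bigoplus_\mu Re_\mu$ is a generator. This proves the claims about the highest weight structure. Now
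\[
\Delta_R(\mu)=W(\mu)\oplus\bigoplus_{\lambda<\mu}e_\lambda\Delta_R(\mu)\oplus Ke_\mu .
\]
A submodule killed by $e$ is the sum of its intersections with these summands. The first intersection is zero. The middle ones are zero by (E3), and the last is zero because $e_\mu$ generates $\Delta_R(\mu)$ and $W(\mu)\neq0$. The argument for $\Delta'_R(\mu)$ is the same.
\end{proof}

\subsection{Pairings}\label{sec:pairings}
A \emph{pairing} over an algebra $S$ is a triple $\bX=(X,X',m)$ consisting of a left module, a right module and a bimodule map $m\colon X\otimes X'\to S$. It is \emph{non-degenerate} if $m$ has zero left and right kernel. A morphism $\bX\to\bY$ is a pair of module maps $\theta\colon X\to Y$ and $\theta'\colon Y'\to X'$ with
\[
m(\theta x,y')=m(x,\theta'y').
\]
Pairings form a $K$-linear category with direct sums. The pairing $\bS=(S,S,\text{multiplication})$ satisfies $\Hom(\bS,\bX)=X$ and $\Hom(\bX,\bS)=X'$.

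Now fix an ideal $J\subset S$ with a bimodule isomorphism $J=W\otimes W'$, where $W,W'\ne0$. Put $\bar S=S/J$ and $\bW=(W,W',\text{inclusion})$. The identity $\theta w\otimes w'=w\otimes\theta'w'$ forces $\theta$ and $\theta'$ to be the same scalar, so $\End(\bW)=K$.

\begin{defn}
Let $\bar\bY=(\bar Y,\bar Y',\bar m)$ be a non-degenerate pairing over $\bar S$, and put $H=\Hom_S(\bar Y,W)$ and $H'=\Hom_S(\bar Y',W')$. A \emph{lift} of $\bar\bY$ is a pairing $\bY$ over $S$ with exact sequences of $S$-modules
\[
0\to W\otimes H'\to Y\to\bar Y\to0,\qquad 0\to H\otimes W'\to Y'\to\bar Y'\to0,
\]
such that $m$ induces $\bar m$ and
\begin{equation}\label{eq:lift}
m(w\otimes h',y')=w\otimes h'(\bar y'),\qquad m(y,h\otimes w')=h(\bar y)\otimes w'.
\end{equation}
Here $\bar y$ and $\bar y'$ denote the images of $y$ and $y'$.
\end{defn}

A lift is non-degenerate. Indeed, an element of the left kernel lies in $W\otimes H'$ because $\bar m$ is non-degenerate, and then it vanishes by \eqref{eq:lift}. The right kernel is treated in the same way.

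Pulling back $0\to J\to S\to\bar S\to0$ along $\bar m$ gives a class $\xi$ of $S$-bimodule extensions of $\bar Y\otimes\bar Y'$ by $W\otimes W'$. The K\"unneth formula splits it as $\xi=\xi_1+\xi_2$, with
\begin{align*}
\xi_1&\in\Ext^1_S(\bar Y,W)\otimes H'=\Ext^1_S(\bar Y,W\otimes H'),\\
\xi_2&\in H\otimes\Ext^1_S(\bar Y',W')=\Ext^1_S(\bar Y',H\otimes W').
\end{align*}

\begin{lem}\label{lem:lift}
Two extensions $Y,Y'$ as above underlie a lift if and only if their classes are $\xi_1$ and $\xi_2$. Lifts exist, and are unique up to an isomorphism inducing the identity on $\bar\bY$.
\end{lem}

\begin{proof}
The bimodule $Q=(Y\otimes Y')/(W\otimes H'\otimes H\otimes W')$ is an extension of $\bar Y\otimes\bar Y'$ by
\[
(W\otimes H'\otimes\bar Y')\oplus(\bar Y\otimes H\otimes W').
\]
Its two components are the extensions $Y\otimes\bar Y'$ and $\bar Y\otimes Y'$. Push $Q$ out along the evaluation map to $W\otimes W'$ given by \eqref{eq:lift}. The resulting class has K\"unneth components $[Y]$ and $[Y']$. A suitable $m$ is the same thing as a bimodule map $Q\to S$ that induces $\bar m$ and restricts to evaluation. It exists exactly when this class is $\xi$, which proves the first claim and existence.

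Two choices of $m$ on the same extensions differ by a bimodule map $\bar Y\otimes\bar Y'\to J$, that is, by an element
\[
\delta\in H\otimes H'=\Hom_S(\bar Y,W\otimes H').
\]
By \eqref{eq:lift}, the automorphism $y\mapsto y+\delta(\bar y)$ of $Y$ carries one choice to the other.
\end{proof}

For a lift $\bY$ we have
\begin{equation}\label{eq:homW}
\Hom(\bY,\bW)=H,\qquad \Hom(\bW,\bY)=H'.
\end{equation}
Indeed, $h\in H$ gives the morphism $(y\mapsto h(\bar y),\ w'\mapsto h\otimes w')$. Conversely, let $(\theta,\theta')\colon\bY\to\bW$. Then $m(Y,\theta'W')\subset J$, so $\theta'W'\subset H\otimes W'$. By \eqref{eq:lift}, $\theta$ kills $W\otimes H'$ and so lies in $H$. It determines $\theta'$ by non-degeneracy. The second equality is symmetric.

The \emph{reduction} $\bar\bX$ of a pairing $\bX$ over $S$ is obtained by dividing $X$ and $X'$ by the left and right kernels of $m$ modulo $J$. This is a functor to pairings over $\bar S$. It sends $\bS$ to $\bar\bS$, the pairing $\bW$ to $0$, and a lift of $\bar\bY$ to $\bar\bY$. The next statement is the key step.

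\begin{prop}\label{prop:key}
Let each of $\bX,\bY$ be $\bS$, $\bW$ or a lift. Then composition and reduction give an exact sequence
\[
0\to\Hom(\bX,\bW)\otimes\Hom(\bW,\bY)\to\Hom(\bX,\bY)\to\Hom(\bar\bX,\bar\bY)\to0 .
\]
\end{prop}

\begin{proof}
If either pairing is $\bW$, this follows from $\End(\bW)=K$. If either is $\bS$, the sequence is $0\to J\to S\to\bar S\to0$ or one of the two sequences defining a lift. So let both be lifts. We use subscripts $X,Y$ to distinguish their data.

\emph{The kernel.} Suppose that $(\theta,\theta')$ reduces to zero, so $\theta X\subset W\otimes H'_Y$ and $\theta'Y'\subset H_X\otimes W'$. For $x\in W\otimes H'_X$ we get $m(\theta x,y')=m(x,\theta'y')=0$ for all $y'$, so $\theta x=0$. Hence
\[
\theta\in\Hom_S(\bar X,W\otimes H'_Y)=H_X\otimes H'_Y,
\]
and $\theta$ determines $\theta'$. Conversely, $h\otimes h'\in H_X\otimes H'_Y$ is the first component of the composite $\bX\to\bW\to\bY$ given by \eqref{eq:homW}.

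\emph{Surjectivity.} Let $(\bar\theta,\bar\theta')\colon\bar\bX\to\bar\bY$. The maps $\bar m_Y\circ(\bar\theta\otimes1)$ and $\bar m_X\circ(1\otimes\bar\theta')$ from $\bar X\otimes\bar Y'$ to $\bar S$ agree. So the pullback of $\xi_Y$ along $\bar\theta\otimes1$ equals the pullback of $\xi_X$ along $1\otimes\bar\theta'$. Compare the first K\"unneth components, using Lemma~\ref{lem:lift}. The pullback of $[Y]$ along $\bar\theta$ equals the pushout of $[X]$ along $w\otimes h'\mapsto w\otimes h'\bar\theta'$. Thus $\bar\theta$ lifts to a module map $\theta\colon X\to Y$ with
\[
\theta(w\otimes h')=w\otimes h'\bar\theta'.
\]
In the same way, the second components give a lift $\theta'$ of $\bar\theta'$ with $\theta'(h\otimes w')=h\bar\theta\otimes w'$.

The bimodule map $\delta(x,y')=m(\theta x,y')-m(x,\theta'y')$ takes values in $J$. By \eqref{eq:lift} it vanishes if $x\in W\otimes H'_X$ or $y'\in H_Y\otimes W'$. Hence $\delta\in H_X\otimes H'_Y=\Hom_S(\bar X,W\otimes H'_Y)$, and $(\theta-\delta,\theta')$ is a morphism reducing to $(\bar\theta,\bar\theta')$.
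\end{proof}

\subsection{Proof of Theorem~\ref{thm:envelope}}\label{sec:construction}
We use induction on $|\Lambda|$. For $\Lambda=\emptyset$ both algebras are zero. Otherwise choose $\mu\in\Lambda$ maximal, and put
\[
\tilde E=E/E^{\{\mu\}},\qquad S=E/E^{\not\le\mu},\qquad \bar S=E/E^{\not<\mu}.
\]
Then $E=\tilde E\times_{\bar S}S$. The kernel of $S\to\bar S$ is $J=W\otimes W'$ with $W=W(\mu)$ and $W'=W'(\mu)$, so \S\ref{sec:pairings} applies.

\emph{Existence.} Let $\tilde R$ be the envelope of $\tilde E$, and let $\bar R=\tilde R/\tilde R^{\not<\mu}$. Then $e\bar Re=\bar S$, and multiplication defines a pairing over $\bar S$,
\[
\bar\bX=(e\bar R,\bar Re)=\bar\bS\oplus\bigoplus_{\lambda<\mu}\bar\bY_\lambda,\qquad \bar\bY_\lambda=(e\bar Re_\lambda,\ e_\lambda\bar Re).
\]
It is non-degenerate, because $\bar R$ is torsion-free on both sides by Lemma~\ref{lem:tf}. Let $\bY_\lambda$ be a lift of $\bar\bY_\lambda$, and put
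\[
\bX=\bS\oplus\bigoplus_{\lambda<\mu}\bY_\lambda\oplus\bW,\qquad D=\End(\bX)^\op,\qquad \bar D=\End(\bar\bX)^\op .
\]
Right multiplication on $e\bar R$ and left multiplication on $\bar Re$ give a homomorphism $\tilde R\to\bar D$. Reduction gives a homomorphism $D\to\bar D$. Define
\[
R=\tilde R\times_{\bar D}D .
\]
Writing $\pi$ for the projection onto a summand of $\bX$, the idempotents of $R$ are
\[
e=(e,\pi_{\bS}),\qquad e_\mu=(0,\pi_{\bW}),\qquad
e_\lambda=\begin{cases}(e_\lambda,\pi_{\bY_\lambda})&\text{if }\lambda<\mu,\\ (e_\lambda,0)&\text{if }\lambda\not\le\mu.\end{cases}
\]

We have $eRe=\tilde E\times_{\bar S}S=E$ and $e_\mu Re_\mu=K$. By Proposition~\ref{prop:key}, the map $R\to\tilde R$ is surjective with kernel
\[
Re_\mu R\simeq Re_\mu\otimes e_\mu R .
\]
Let $\Omega$ be a coideal. If $\mu\in\Omega$, then $R^\Omega$ is the preimage of $\tilde R^{\Omega\setminus\{\mu\}}$. If $\mu\notin\Omega$, then $\Omega$ contains no $\lambda<\mu$, and $R^\Omega=\tilde R^\Omega\times0$. The ideals $E^\Omega$ of $\tilde E\times_{\bar S}S$ have the same description.

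It follows that (E1) holds and that $eR^\Omega e=E^\Omega$. It also follows that the modules $\Delta_R(\nu)$ and $\Delta_R'(\nu)$ for $\nu\ne\mu$ are those of $\tilde R$, so they inherit (E2) and (E3). For $\mu$ itself we have $eRe_\mu=\Hom(\bS,\bW)=W$ and $e_\mu Re=\Hom(\bW,\bS)=W'$, and composition is the inclusion of $J$. This gives (E2). Finally $R/R^{\not<\mu}=\bar R$, so (E3) for $\mu$ is \eqref{eq:homW}.

\emph{Uniqueness.} Let $U$ be another envelope of $E$. Then $U/Ue_\mu U$ is an envelope of $\tilde E$, so by induction we may identify it with $\tilde R$. Put $U_1=U/U^{\not\le\mu}$. By (E1), the kernel of $U_1\to\bar R$ is $\Delta_U(\mu)\otimes\Delta'_U(\mu)$. By (E2) and (E3), the pairing $(eU_1e_\mu,e_\mu U_1e)$ is therefore $\bW$, and $(eU_1e_\lambda,e_\lambda U_1e)$ is a lift of $\bar\bY_\lambda$ for $\lambda<\mu$. Lemma~\ref{lem:lift} now identifies $(eU_1,U_1e)$ with $\bX$.

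The action of $U$ on this pairing gives a homomorphism $U\to R$ over $\tilde R$, which preserves the idempotents and is the identity on $E$. By (E2) and (E3) it maps $Ue_\mu$ and $e_\mu U$ bijectively onto $Re_\mu$ and $e_\mu R$. So it is bijective on the kernels of the two maps to $\tilde R$, and is an isomorphism. \qed

\subsection{The anti-involution}
Assume that the datum is cellular, and keep the notation of \S\ref{sec:construction}. Call a pairing \emph{symmetric} if it is equipped with a linear bijection $*\colon Y\to Y'$ such that
\[
(sy)^*=y^*s^*,\qquad m(x,y^*)^*=m(y,x^*).
\]
The pairings $\bS$ and $\bW$ are symmetric.

\begin{lem}\label{lem:sym}
A non-degenerate symmetric pairing $\bar\bY$ over $\bar S$ has a symmetric lift, compatible with $*$ on $\bar\bY$.
\end{lem}

\begin{proof}
Use $*$ to identify $H'$ with $H$ and $W'$ with $W$. Let $Y$ be an extension with class $\xi_1$, and let $Y'$ be $Y$ made into a right module through $*$. Twisting bimodules by $*$ fixes $\xi$ and exchanges the two K\"unneth summands. So $Y'$ has class $\xi_2$, and Lemma~\ref{lem:lift} provides a form $m$.

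The form $m^\dagger(x,y^*)=m(y,x^*)^*$ also satisfies \eqref{eq:lift} and induces $\bar m$. Hence $\delta=m-m^\dagger$ lies in $H\otimes H$. On this space $\dagger$ is the flip, and $\delta^\dagger=-\delta$. We claim that $\delta$, viewed as a bilinear form on $H^\vee$, is alternating. This needs an argument only in characteristic $2$.

For $y\in Y$ put $z=m(y,y^*)$. Its image in $\bar S$ is fixed by $*$. The cell datum gives a $*$-stable complement to $J$ in $S$, so
\[
\delta(\bar y,\bar y^*)=z-z^*=u-u^*\qquad\text{for some }u\in J=W\otimes W .
\]
This element is killed by $\alpha\otimes\alpha$ for every $\alpha\in W^\vee$. So $\delta(\varphi,\varphi)=0$ for all functionals $\varphi\colon h\mapsto\alpha(h(\bar y))$. These functionals span $H^\vee$ and $\delta$ is skew-symmetric, which proves the claim.

Therefore $\delta=\gamma-\gamma^\dagger$ for some $\gamma\in H\otimes H$, and $m-\gamma$ is the required form.
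\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
By induction, $\tilde R$ has an anti-involution that extends the one of $\tilde E$ and fixes the idempotents. Then the $\bar\bY_\lambda$ are symmetric, and by Lemma~\ref{lem:sym} we may take $\bX$ to be symmetric. Exchanging the two components of a morphism by means of $*$ defines anti-involutions of $D$ and $\bar D$. They are compatible with $D\to\bar D$ and $\tilde R\to\bar D$. So $R$ has an anti-involution that extends the one of $E$ and fixes $e$ and all $e_\lambda$.

Choose elements $x^\lambda_i\in Re_\lambda$ that lift a basis of $\Delta_R(\lambda)$. By (E1), the products $x_i^\lambda(x_j^\lambda)^*$ form a cellular basis.
\end{proof}

\subsection{The cover property}
The following proposition and Lemma~\ref{lem:tf} prove Theorem~\ref{thm:general}(c).

\begin{prop}\label{prop:cover}
Let $R$ be quasi-hereditary, and let $e\in R$ be an idempotent for which all $\Delta_R(\lambda)$ and $\Delta'_R(\lambda)$ are torsion-free. If $E=eRe$ is self-injective, then $M\mapsto eM$ is a highest weight cover.
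\end{prop}

\begin{proof}
Let $a_1,\dots,a_n$ be a basis of $Re$, and define $\iota\colon R\to(Re)^n$ by $\iota(r)=(ra_i)_i$. For a right module $V$, the map $V\otimes_R\iota\colon V\to(Ve)^n$ has kernel $\{v\mid vRe=0\}$. This is zero for $V=\Delta'_R(\lambda)$, and hence for $V=R$. So $\iota$ is injective and its cokernel $M$ satisfies $\Tor_1^R(\Delta'_R(\lambda),M)=0$ for all $\lambda$. Thus $M$ has a standard filtration and is torsion-free.

We must show that $R\to\End_E(eR)^\op$ is bijective. It is injective because $R$ is torsion-free. Let $\varphi\in\End_E(eR)$. Since $E$ is self-injective, the map $\iota\varphi\colon eR\to E^n$ extends along $\iota\colon eR\to E^n$ to an endomorphism of $E^n$. Hence there is $v\in(Re)^n$ with $\iota\varphi(x)=xv$ for all $x\in eR$. The image of $v$ in $M$ is killed by $eR$, so it is zero. Then $v=\iota(r)$ for some $r\in R$, and $\varphi(x)=xr$.
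\end{proof}

\subsection{Tilting objects}

\begin{cor}\label{cor:tilting}
Every standardly based algebra $E$ is the endomorphism algebra of a tilting module over a quasi-hereditary algebra $R'$. If $E$ is cellular, then $R'$ can be given an anti-involution fixing the simple modules, and the tilting module a non-degenerate symmetric contravariant form, so that the anti-involution of $E$ is given by taking adjoints.
\end{cor}

\begin{proof}
Let $R$ be the envelope of $E$, and let $\bT$ and $R'$ be as in \S\ref{sec:covers}. Then $e\bT$ is a tilting $R'$-module with endomorphism algebra $eRe=E$.

Now let $E$ be cellular. Put $M=\bT(\lambda)$, and let $M'$ be $M$ made into a right module through $*$. Choose a filtration of $M$ whose layers are sums of copies of $\Delta_R(\nu)$, with one layer for each $\nu$. Lift the generators of these copies to vectors $v_{\nu,i}\in e_\nu M$ in the corresponding step. By the first fact in \S\ref{sec:covers}, the elements $v_{\nu,i}\otimes v_{\nu,j}$ form a basis of $M'\otimes_RM$. The flip permutes this basis.

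The space $e_\lambda M$ is spanned by the single vector $v=v_{\lambda,1}$. The coordinate function of $v\otimes v$ is therefore a symmetric contravariant form on $M$. It defines a map $M\to(M')^\vee\simeq M$ that is non-zero on the line $e_\lambda M$. This map is not nilpotent, so it is invertible because $M$ is indecomposable.

Give $\bT$ the orthogonal sum of these forms. Taking adjoints is an anti-involution of $R'$ that fixes the projections onto the $\bT(\lambda)$, and hence fixes the simple modules. Since $e^*=e$, the form is non-degenerate on $e\bT$, and the adjoint of $a\in E$ is $a^*$.
\end{proof}

\section{Highest weight cover of the core}\label{sec:core}

\begin{quote}
\emph{From now on $A$ has a triangular decomposition as in \S\ref{sec:tri}.}
\end{quote}

\subsection{The Frobenius property}

\begin{lem}\label{lem:frob}
If $A$ is self-injective, then $A^\vee\simeq A[N^--N^+]$ as graded left modules. Hence $A$ is graded Frobenius if and only if it is self-injective and $N^+=N^-$.
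\end{lem}

\begin{proof}
Let $\mathsf K$ be the split Grothendieck group of graded projective modules. It is a free $\mathbb Z[t^{\pm1}]$-module, with $t$ acting by the shift. Restriction embeds $\mathsf K$ into the Grothendieck group of $\G(T)$. Indeed, $[P(\lambda)]$ is $[\Delta(\lambda)]$ plus higher standard classes, and $[\Delta(\lambda)]$ restricts to $[\lambda]$ plus lower weights.

Let $a(t)$ be the graded dimension of $A^-\otimes A^+$. As a left and as a right $T$-module, $A$ is free of graded rank $a(t)$. So $A$ and $A^\vee$ restrict to $a(t)[T]$ and $a(t^{-1})[T]$. Both modules are projective, and therefore
\[
a(t)[A^\vee]=a(t^{-1})[A]\quad\text{in }\mathsf K .
\]
Thus $[A]$ is an eigenvector of the Nakayama functor $A^\vee\otimes_A-$, with eigenvalue $\rho=a(t^{-1})/a(t)$. This functor permutes the indecomposable projectives and commutes with shifts, so some power of it is diagonal with powers of $t$ as entries. Hence some power of $\rho\in\mathbb Q(t)$ is a power of $t$. As $\rho(1)=1$, we get $\rho=t^c$ and $A^\vee\simeq A[c]$ for some $c$. Comparing supports gives $c=N^--N^+$.
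\end{proof}

\subsection{The standard datum}\label{sec:datum}
Let $\hat A=(A_{i-j})_{i,j\in\mathbb Z}$ be the algebra of finitely supported matrices, with diagonal idempotents $\epsilon_i$. Graded $A$-modules are the $\hat A$-modules $M=\bigoplus_i\epsilon_iM$. Put $e=\epsilon_0+\dots+\epsilon_\ell$, so that $E_\ell=e\hat Ae$. The triangular decomposition gives
\begin{equation}\label{eq:layers}
\epsilon_i\hat A\epsilon_j=\bigoplus_{s\in\mathbb Z}B^-_{i-s}\otimes_TB^+_{s-j}=\bigoplus_\lambda\epsilon_i\Delta(\lambda)\otimes\Delta'(\lambda)\epsilon_j ,
\end{equation}
where the summand $s$ collects the weights of degree $s$, and $\Delta'(\lambda)\epsilon_j=\lambda^\vee\otimes_TB^+_{\deg\lambda-j}$.

Multiply the summand $s$ by an element of $A$ and reorder. This produces only summands $s'\ge s$, and modulo those with $s'>s$ the action is the one on $\Delta(\lambda)$ or $\Delta'(\lambda)$. So the summands with $s\ge k$ span the ideal generated by the $\epsilon_s$ with $s\ge k$. Moreover, \eqref{eq:layers} restricts to a standard datum on $E_\ell$, with poset $\Lambda_\ell$ and cell modules
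\[
W(\lambda)=e\Delta(\lambda)=F_d\Delta(\lambda),\qquad W'(\lambda)=\Delta'(\lambda)e=(F_d\nabla(\lambda))^\vee .
\]
A transposition of $A$ makes this datum cellular.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_\ell$ be the envelope of this datum. By Lemma~\ref{lem:frob} there is a linear form $\Phi$ on $A$, supported in degree $0$, for which $\Phi(xy)$ is non-degenerate. Then $(a_{ij})\mapsto\sum_i\Phi(a_{ii})$ is a Frobenius form on $E_\ell$. So $E_\ell$ is self-injective, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Faithfulness of the subquotients}\label{sec:faithful}

\begin{quote}
\emph{In this section, apart from Example~\ref{ex:sharp}, $A$ is graded Frobenius, $N=N^\pm>0$ and $d=\ell+N$.}
\end{quote}

Divide $\hat A$ by the ideal generated by the $\epsilon_s$ with $s>d$, and cut the quotient by $\epsilon_0+\dots+\epsilon_d$. Call the resulting algebra $C_d$. Then $\G_{[d]}(A)=\M(C_d)$. By \eqref{eq:layers} we have $eC_de=E_\ell$, and $F_d$ is multiplication by $e$. Replacing $A$ by $A^\op$ replaces $C_d$ by $C_d^\op$.

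\subsection{Faithfulness: statements}
Let $g_0(A)$ be the largest difference between consecutive elements of the support of a simple graded module. For $i\ge1$ put
\[
g_i(A)=\max_L\bigl(\min\Supp L-\min\Supp\Tor_i^{A^-}(K,L)\bigr),
\]
where $L$ runs over the simple graded modules with non-zero $\Tor_i$. An empty maximum is $0$. These are the integers in Theorem~\ref{thm:faithful}.

Put $t_i=-\min\Supp\Tor_i^{A^-}(K,K)$. Then $t_1$ and $t_2$ are the largest absolute degrees of a minimal generator and of a minimal relation of $A^-$. We have
\begin{equation}\label{eq:gt}
g_0(A)\le t_1,\qquad g_i(A)\le t_i\le iN\quad(i\ge1).
\end{equation}
The first inequality holds because $L$ is generated over $A^-$ by its top degree. The others follow by filtering $L$ by degree and from the bar resolution. If some simple module is concentrated in one degree, as the trivial module of a Hopf algebra is, then $g_i(A)=t_i$ for all $i\ge1$.

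\begin{cor}\label{cor:range}\hfill
\begin{enumerate}
\item If $g_0,g_1\le\ell+1$ for both $A$ and $A^\op$, then $F_d$ is a highest weight cover. This holds if $A^\pm$ are generated in degrees of absolute value at most $\ell+1$.
\item If $A$ has a transposition, then $F_d$ is a highest weight cover if and only if $g_0(A),g_1(A)\le\ell+1$.
\item If $g_0,g_1,g_2\le\ell+1$ for both $A$ and $A^\op$, for instance if $\ell\ge2N-1$, then the covers $\G_{[d]}(A)$ and $\M(R_\ell)$ are equivalent.
\end{enumerate}
\end{cor}

Part (a) contains the main theorem of \cite{BT2}. We do not claim that the two covers agree outside the range of (c).

\subsection{Proof of Theorem~\ref{thm:faithful}}
We begin with a standard criterion.

\begin{lem}\label{lem:criterion}
Let $R$ be quasi-hereditary, $e\in R$ an idempotent and $k\ge-1$. The functor $F\colon M\mapsto eM$ is $k$-faithful if and only if $\Ext^i_R(L,\Delta_R(\mu))=0$ for all $i\le k+1$, all $\mu$ and all simple $L$ with $eL=0$.
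\end{lem}

\begin{proof}
The case $k=-1$ is in \S\ref{sec:covers}, so let $k\ge0$. Put $G=\mathbf R\!\Hom_{eRe}(eR,-)$. For a standardly filtered module $M$, let $Z$ be the cone of $M\to GFM$. Its cohomology is killed by $e$. If $eL=0$, adjunction shows that $\Ext^i_R(L,M)=\Hom(L,Z[i-1])$, where $[i-1]$ is the homological shift. So the vanishing condition for $M$ is equivalent to $H^j(Z)=0$ for all $j\le k$.

If this holds, then $\Ext^i_R(M',M)\to\Ext^i_{eRe}(FM',FM)$ is bijective for $i\le k$ and every $M'$. For the converse take $M'=R$.
\end{proof}

\begin{lem}\label{lem:vanish}\hfill
\begin{enumerate}
\item If $M\in\G(A)$ and $M_j\ne0$, then $\Hom(M,\Delta(\mu))\ne0$ for some $\mu$ with $\deg\mu\le j+N$.
\item If $\Supp L\subset(\ell,d]$ and $\deg\mu\le d$, then $\Ext^i_{\G(A)}(L,\Delta(\mu))=0$ for all $i\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A\simeq A^\vee$, the module $A[j]$ is injective and $\Hom(M,A[j])=(M_j)^\vee$. It is filtered by the submodules $A\otimes_{B^+}B^+_{\ge s}[j]$ for $0\le s\le N$. The layers are sums of $\Delta(\nu)$'s with $\deg\nu=j+s$. This proves (a).

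The $T$-module $B_N^+$ is free and non-zero. So for $j=\deg\mu-N\le\ell$, the module $\Delta(\mu)$ is a summand of the last step of this filtration. We get an exact sequence
\[
0\to\Delta(\mu)\to A[j]\to M\to0
\]
with $M$ filtered by $\Delta(\nu)$'s with $\deg\nu\le d$. As $L_j=0$, it follows that $\Hom(L,\Delta(\mu))=0$ and $\Ext^{i+1}(L,\Delta(\mu))=\Ext^i(L,M)$. Induction on $i$ gives (b).
\end{proof}

\begin{prop}\label{prop:first}
Let $L$ be simple with $\Supp L\subset(\ell,d]$. Let $s\le\infty$ be the least $i$ for which $\Tor_i^{A^-}(K,L)$ is non-zero in some negative degree. Then $s-1$ is the least $i$ with $\Ext^i_{\G_{[d]}(A)}(L,\Delta(\mu))\ne0$ for some $\mu$.
\end{prop}

\begin{proof}
Extension groups in $\G_{\le d}$ agree with those in $\G(A)$. Indeed, for $M\in\G_{\le d}$ and $\deg\nu>d$ we have $\Ext^i(\Delta(\nu),M)=\Ext^i_{B^+}(\nu,M)=0$ for all $i$, by degree. So the modules $Q_d(\lambda)$ are acyclic for $\Hom(-,M)$. Next,
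\[
\Ext^i(L,\nabla(\nu))=\Ext^i_{B^-}(L,\nu)=\Hom_{\G(T)}(\Tor_i^{A^-}(K,L),\nu).
\]
For $\deg\nu<0$, the module $\nabla(\nu)$ lies in $\G_{<0}$ and has socle $L(\nu)$. By the long exact sequence, $s$ is therefore the least $i$ with $\Ext^i(L,L(\nu))\ne0$ for some $\nu$ of negative degree.

Let $P_\bullet\to L$ be a minimal projective resolution in $\G_{\le d}$. Then $P_s$ is the first term with a summand $Q_d(\nu)$ with $\deg\nu<0$, and $s\ge1$. The terms $P_0,\dots,P_{s-1}$ stay projective in $\G_{[d]}(A)$, and passing to the quotient does not change the morphisms out of them. For $\deg\mu\le d$, the complex $\Hom(P_\bullet,\Delta(\mu))$ is exact by Lemma~\ref{lem:vanish}(b). This gives the vanishing for $i\le s-2$, and settles the case $s=\infty$.

For finite $s$, let $Z\subset P_{s-1}$ be the image of $P_s$. Let $Z^0\subset Z$ be the submodule generated by the components of degree $\ge0$. Then $Z/Z^0$ is a non-zero object of $\G_{<0}$. The $(s-1)$-cocycles in the quotient category are the maps $P_{s-1}\to\Delta(\mu)$ that kill $Z^0$. By exactness, the coboundaries are the maps that kill $Z$, and every map $Z\to\Delta(\mu)$ extends to $P_{s-1}$. Hence
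\[
\Ext^{s-1}_{\G_{[d]}(A)}(L,\Delta(\mu))\simeq\Hom(Z/Z^0,\Delta(\mu)).
\]
By Lemma~\ref{lem:vanish}(a), this is non-zero for some $\mu$ with $\deg\mu\le N-1\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Suppose first that $g_0(A)>\ell+1$. After a shift, some simple module $L$ has $L_{-1}\ne0$, vanishes in degrees $0,\dots,\ell$, and is non-zero in a higher degree. By Lemma~\ref{lem:vanish}(a) it embeds in some $\Delta(\mu)$ with $\deg\mu\le N-1$. So $L$ is a non-zero subobject of $\Delta(\mu)$ in $\G_{[d]}(A)$ that is killed by $F_d$. Thus $F_d$ is not $k$-faithful for any $k\ge-1$.

Now suppose that $g_0(A)\le\ell+1$. The simple objects killed by $F_d$ are then the $L$ with $\Supp L\subset(\ell,d]$. By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:first}, $F_d$ is $k$-faithful if and only if $\Tor_i^{A^-}(K,L)$ lies in degrees $\ge0$ for all such $L$ and all $i\le k+2$. This is automatic for $i=0$, and for $i\ge1$ it follows from $g_i(A)\le\ell+1$.

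Conversely, let $g_i(A)>\ell+1$ for some $1\le i\le k+2$. Choose $L$ attaining the maximum, shifted so that $\min\Supp L=\ell+1$. Then $\Tor_i^{A^-}(K,L)$ is non-zero in a negative degree, and it remains to check that $L\in\G_{\le d}$. By Lemma~\ref{lem:vanish}(a), $L$ embeds in some $\Delta(\mu)$ with $\deg\mu\le d+1$. If $L_{d+1}\ne0$, then $L$ meets the top degree of $\Delta(\mu)$, so $L=\Delta(\mu)$. But then $L$ is free over $A^-$, which contradicts $\Tor_i^{A^-}(K,L)\neq0$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:range}}
Write $C=C_d$.

(a) By Theorem~\ref{thm:faithful} for $A$ and $A^\op$, the left and right standard modules of $C$ are torsion-free. Now apply Proposition~\ref{prop:cover}. The last assertion follows from \eqref{eq:gt}.

(b) A transposition identifies $A$ with $A^\op$, so the condition is sufficient by (a). If it fails, then by Theorem~\ref{thm:faithful} some $\Delta_C(\mu)$ has a submodule $U\ne0$ with $eU=0$. Choose such a $\mu$ maximal. The transposition carries $U$ to a submodule $U'$ of $\Delta_C'(\mu)$. The ideal $C^{>\mu}$ is filtered by the bimodules $\Delta_C(\nu)\otimes\Delta_C'(\nu)$ with $\nu>\mu$. By maximality,
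\[
\Hom(U,\Delta_C(\nu))=0=\Hom(U',\Delta'_C(\nu))
\]
for these $\nu$. By the K\"unneth formula, $U\otimes U'$ has no non-split bimodule extension by $C^{>\mu}$. So $U\otimes U'\subset C^{\ge\mu}/C^{>\mu}$ lifts to a sub-bimodule of $C$. Then $C$ is not torsion-free, and $F_d$ is not faithful on projectives.

(c) Here $F_d$ is $0$-faithful on both sides. In particular all $W(\lambda)$ and $W'(\lambda)$ with $0\le\deg\lambda\le d$ are non-zero, so $\Lambda_\ell$ is the poset of $C$. Put
\[
R=\End_C\Bigl(Ce\oplus\bigoplus_{\lambda\in\Lambda_\ell}P_C(\lambda)\Bigr)^\op,
\]
where the $P_C(\lambda)$ are the indecomposable projectives. This algebra is Morita equivalent to $C$, and satisfies (E1) and (E2) by \S\ref{sec:datum}. For $\lambda<\mu$, $0$-faithfulness gives
\[
e_\lambda\Delta_R(\mu)=\Hom_R(Re_\lambda,\Delta_R(\mu))=\Hom_{E_\ell}(eRe_\lambda,W(\mu)).
\]
Every map $Re_\lambda\to\Delta_R(\mu)$ has image in the radical, which is killed by $R^{\not<\mu}$. The same holds on the right, so (E3) is satisfied. By Theorem~\ref{thm:envelope}, $R\simeq R_\ell$. \qed

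\subsection{Examples}

\begin{ex}\label{ex:hyper}
Let $K$ have characteristic $p>0$, and let $A=\operatorname{Dist}((SL_2)_r)$. Grade it so that the divided powers $\mathsf e^{(i)}$ and $\mathsf f^{(i)}$ have degrees $i$ and $-i$. This Hopf algebra is self-injective with $N^\pm=p^r-1$, and exchanging $\mathsf e^{(i)}$ with $\mathsf f^{(i)}$ defines a transposition. We have
\[
A^-=K[x_0,\dots,x_{r-1}]/(x_0^p,\dots,x_{r-1}^p),\qquad x_i=\mathsf f^{(p^i)}.
\]
Tensoring the periodic resolutions of the factors gives $t_{2j}=jp^r$ and $t_{2j+1}=jp^r+p^{r-1}$. Therefore $F_d$ is
\begin{itemize}
\item a highest weight cover if and only if $\ell\ge p^{r-1}-1$;
\item $0$-faithful if and only if $\ell\ge p^r-1$;
\item $1$-faithful if and only if $\ell\ge p^r+p^{r-1}-1$.
\end{itemize}
For $r\ge2$, the category $\G_{[N]}(A)$ is thus not a cover of the core, while $R_0$ is a cellular cover.
\end{ex}

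\begin{ex}
Let $A$ be the restricted rational Cherednik algebra at $t=0$ of a complex reflection group without non-zero fixed vectors, and let $h$ be the largest degree of the group. Then $A^-$ is a coinvariant algebra, and hence a complete intersection. Tate's resolution \cite{Ta} gives $t_{2j}=jh$ and $t_{2j+1}=jh+1$. So for every parameter, $F_d$ is $0$-faithful when $\ell\ge h-1$ and $1$-faithful when $\ell\ge h$. At parameter zero the simple modules are concentrated in one degree, and both bounds are sharp.
\end{ex}

\begin{ex}\label{ex:sharp}
Let $A=K[x_1,x_2,y]/(x_1^2,x_2^2,y^2)$, with $\deg x_i=-1$ and $\deg y=1$. It is self-injective, ambidextrous and well-generated, but $N^-=2$ and $N^+=1$. Here $\Lambda_0=\{0<1\}$, and the $A_0$-module $W(1)=A^-_{-1}$ is the direct sum of two copies of the trivial module. In a cover with this poset, the standard module $\Delta_R(1)$ is projective with endomorphism ring $K$. It cannot map to $W(1)$. So the condition $N^+=N^-$ cannot be omitted from Theorem~\ref{thm:main}, nor self-injectivity from Theorem~\ref{thm:general}(c).

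For $A=K[x,y]/(x^2,y^2)$, with $\deg x=-1$ and $\deg y=1$, the two cell modules of $A_0$ are isomorphic. Since $\Hom(\Delta_R(1),\Delta_R(0))=0$, no cover as in Theorem~\ref{thm:main} is $0$-faithful.
\end{ex}

\end{document}
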